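# Cache-oblivious versioned dictionaries: the $B^\varepsilon$ tradeoff and the price of worst-case range queries

Claude

*Autonomous unpublished manuscript*

## ABSTRACT
A versioned dictionary stores a dictionary at every node of a growing version tree. Byde and Twigg gave a cache-oblivious construction with linear space and fast updates, whose range query bound holds on average over the keys of a version. They asked whether the $B^\varepsilon$-tree tradeoff can be reached without knowing the block size $B$, and whether the range query bound can be made worst-case. We answer the first question positively, for every fixed $0<\varepsilon<1$ and in linear space. We answer the second negatively: fast cache-oblivious updates force some range queries with output size $Z$ to cost an unbounded factor more than $Z/B$, even with a single version. Finally, we give a linear-space versioned dictionary whose worst-case queries match this factor, up to an additive polylogarithmic term, for outputs of size polynomial in the memory size.

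## General Terms
Persistence, Cache-oblivious data structures, Lower bounds

## 1. INTRODUCTION
We study what a versioned dictionary loses by not knowing the block size. Such a dictionary maintains a tree $V$ of versions under three operations:

- `update(k, x, v)`: write value $x$ under key $k$ in the leaf version $v$;
- `query(k1, k2, v)`: report each key in $[k_1,k_2]$ that was written on the path from the root to $v$, with the last value it received on that path;
- `clone(v)`: add a child to $v$.

A key written on the path to $v$ is *live* at $v$. We write $N$ for the number of updates, $N_v$ for the number of keys live at $v$, and $Z$ for the output size of a query. An I/O moves a block of $B$ words to or from a memory of $M$ words. A cache-oblivious (CO) algorithm knows neither $B$ nor $M$, and paging is optimal [15].

Byde and Twigg [10] gave a CO dictionary with $O(N)$ space, updates in amortized $O((\log N_v)/B)$ I/Os, and range queries in $O(\log N_v+Z/B)$ I/Os. Their query bound is amortized over disjoint key ranges of one version. We call such a bound *averaged*. For known $B$ they also stated the bounds $O(\log_B N_v/(\varepsilon B^{1-\varepsilon}))$ and $O(\varepsilon^{-1}\log_B N_v+Z/B)$. They left two questions:

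1. Are the $\varepsilon$-dependent bounds possible when $B$ is unknown?
2. Can the CO range query bound hold for every query?

To see the difficulty in the second question, suppose that updates are kept in sorted arrays of different ages. A range may have been overwritten so that each array holds a few of its current values among many stale ones. For small blocks we should clean up that range at once. For large blocks we cannot afford to visit it. We will show that no encoding escapes this conflict.

### 1.1 Unversioned query/update tradeoffs
For fixed $\varepsilon$, the $B^\varepsilon$-tree of Brodal and Fagerberg [6] has updates in $O(\log_B N/B^{1-\varepsilon})$ I/Os and searches in $O(\log_B N)$ I/Os. In the CO model, the lookahead array (COLA) [4] has updates in $O((\log N)/B)$ I/Os and searches in $O(\log N)$. The xDict of Brodal et al. [5] obtains the $B^\varepsilon$-tree bounds cache-obliviously for updates and predecessor queries. Our layout in Section 3.3 borrows the geometry of its recursive boxes.

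### 1.2 Versioned query/update tradeoffs
For known $B$, the multiversion B-tree [3] matches the B-tree in linear space when the versions form a path. Brodal, Rysgaard and Svenning extended this to arbitrary version trees [8]. They later obtained the $B^\varepsilon$-tree bounds for a path of versions, including worst-case range queries when $M=\Omega(B^{1-\varepsilon}\log N)$ [9].

Less is known in the CO model. Davoodi et al. [11] give a general transformation for a path of versions, using superlinear space. Twigg [18] obtains fast updates and averaged queries for a path of versions that need not fit in memory, and asks again for a worst-case $O(\log N_v+Z/B)$ bound.

Afshani, Hamilton and Zeh [1] showed that worst-case $O(\log_B N+Z/B)$ queries on a path of $N$ versions require superlinear space. As Twigg notes, this does not rule out an additive $\log N$ term. For the underlying static problem, three-sided range reporting, Afshani and Zeh [2] strengthened the lower bound and gave an $O(N\sqrt{\log N}\log\log N)$-space structure.

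### 1.3 Our results
Throughout, $\varepsilon$ is fixed and hidden constants may depend on it.

**The tradeoff without knowledge of $B$ (Theorems 1–3).** For $0<\varepsilon<1$ there is a deterministic CO versioned dictionary with $O(N)$ space that supports

- updates in amortized $O(\log_B N_v/B^{1-\varepsilon})$ I/Os;
- point queries in worst-case $O(\log_B N_v)$ I/Os;
- range queries in averaged $O(\log_B N_v+Z/B)$ I/Os.

No relation between $B$ and $N$ is assumed.

**Range queries cannot be deamortized (Theorem 4).** Let $0\le\varepsilon<1$, and suppose that a CO dictionary has updates in amortized $\log^{O(1)}N/B^{1-\varepsilon}$ I/Os. Then, for a wide range of $B$ and $Z$, some queries cost $\Omega(\lambda Z/B)$ I/Os, where
$$\lambda=\frac{\log N_v}{\varepsilon\log Z+\log\log N_v}.$$
At the update cost of [10, 18] this factor is $\log N_v/\log\log N_v$. The bound holds for one version, with no deletions, under arbitrary encodings, and with Las Vegas randomization. Together with [9], it separates CO dictionaries from cache-aware ones.

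**The factor $\lambda$ is tight (Theorem 5).** There is a CO versioned dictionary with $O(N)$ space and updates in amortized $\log^{O(1)}N_v/B^{1-\varepsilon}$ I/Os, in which every query with $Z\le M^{O(1)}$ costs $O(\log^4N_v+\lambda Z/B)$. Larger outputs pay a further sorting factor. We do not claim that the polylogarithmic terms are optimal.

Our upper bounds assume $M\ge c\,(B^2+B|V|)$ for a large constant $c$. The first term is the usual tall-cache assumption. The second makes explicit the accounting of [10], which keeps the version tree in memory and charges nothing for merging any version's arrays of length below $B$. Section 4.3 shows that the CO bounds of [10] do require essentially one block per version.

## 2. PRELIMINARIES

### 2.1 Key and Version Ordering
As in [13], the versions form a list ending in a sentinel, and `clone(v)` inserts the new version directly after $v$. Existing versions never change their order. The list is in memory, so comparing versions is free.

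Suppose that update number $\tau\ge1$ writes key $k$ at the leaf $v$, and let $v^+$ be the successor of $v$ at that moment. A new version lands in $[v,v^+)$ exactly when its parent is there. Hence this interval always consists of $v$ and its descendants. We record the update as the *segment* $\{k\}\times[v,v^+)$, labelled with its value and with $\tau$. Since only leaves are updated, the value of $k$ at $u$ is that of the latest segment containing $(k,u)$.

The *line* is the set of triples (key, version, time) in lexicographic order. We identify the segment above with the interval $[(k,v,\tau),(k,v^+,\tau))$, and the pair $(k,u)$ with the point $(k,u,\infty)$. This preserves containment and gives different updates different endpoints.

### 2.2 Definitions
The *painting* of a set of segments is the step function on the line that gives the latest segment containing each point, or blank if there is none. We store it as the sorted array of all segment endpoints, called *breakpoints*. Each breakpoint carries its own segment, and the rank and value of the step that it starts. Two paintings can be merged in one scan.

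A non-blank step from $(k,p,\cdot)$ to $(k,q,\cdot)$ represents the possibly empty segment $\{k\}\times[p,q)$. So a painting with $n$ breakpoints is equivalent to at most $n$ disjoint segments.

In cost bounds, logarithms are taken to be at least 1. We may assume that $B$ exceeds any given constant, since small blocks simulate constant-size ones with constant overhead.

For upper bounds it suffices to exhibit one paging policy. Our structures have at most $|V|$ parts, each occupying $O(1)$ contiguous regions. We *pin* in memory the first $O(B)$ words of each region, the $O(B)$ words where new regions are allocated, and the top $O(B)$ words of a scratch stack. Thus scanning the first $n$ words of a region costs $O(n/B)$, with no additive term.

We use the following standard CO tools [12, 15]. On $n$ items, mergesort costs $O(1+(n/B)\log n)$ I/Os, funnelsort costs $O(1+(n/B)\log_Mn)$, and selection costs $O(1+n/B)$. A search tree in van Emde Boas layout is searched in $O(\log_Bn)$ I/Os.

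To *index* a sorted array, we put every $\lceil\log n\rceil$-th entry in such a tree, arranging the nodes by mergesort. This costs $O(1+n/B)$ I/Os and allows searches in $O(\log_Bn)$.

LEMMA 1 (TRAVERSAL). *Suppose that objects of $O(B)$ words each fill an array of $n$ words, and that the array is a concatenation of $O(B)$ sorted series. Then visiting all objects in sorted order costs $O(1+n/B)$ I/Os.*

PROOF. For each series, keep in memory the blocks of its current object and, once they are loaded, the blocks at its two ends. This takes $O(B)$ blocks, and no block is loaded twice. □

## 3. A CACHE-OBLIVIOUS VERSIONED $B^\varepsilon$-TREE
We divide the version list into strata, so that the stratum of $v$ stores $O(N_v)$ words. Most of a stratum is one sorted array, and its recent updates are kept in doubling levels. We store these levels in two further forms: a recursive layout, which serves short queries, and a family of bucket tables, which serves long ones.

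Fix $0<\varepsilon<1$ and put
$$a=\lceil 8/\varepsilon\rceil,\qquad B_*=B^{1-4/a}.$$
The quantity $B_*$ appears only in the analysis.

### 3.1 Strata
A *stratum* is an interval of the version list. If its first version is $f$, its *weight* is $m=N_f+1$, measured when the stratum is created. It starts with at most $3m/2$ disjoint segments, given time 0, that describe the dictionaries of all its versions. At creation, each of these versions satisfies $m/2\le N_v+1\le 3m/2$.

After $\lceil m/4\rceil$ updates we replace the stratum using the following form of the version split of [3, 10]. Consequently $m=\Theta(N_v+1)$ throughout its life.

LEMMA 2 (VERSION SPLIT). *A version interval described by $\sigma$ disjoint segments can be cut into new strata of total weight at most $5\sigma+1$. This takes $O(1)$ scans and sorts of $O(\sigma+1)$ words.*

PROOF. For each version $u$ other than the first, let $e(u)$ count the segments that contain exactly one of $u$ and its predecessor. Then $\sum_ue(u)\le2\sigma$. One scan, with counters in the version tree, computes every $e(u)$ and $N_u$.

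Starting at a version $f$, extend a piece for as long as the sum of $e(u)$ over its versions $u\ne f$ is at most $N_f/2$. The piece meets at most $3N_f/2$ segments, and each of its versions has $|N_u-N_f|\le N_f/2$.

If another piece follows, starting at $f'$, then adding $e(f')$ brings the sum to at least $(N_f+1)/2$. So the pieces other than the last have total weight at most $4\sigma$, and the last has weight at most $\sigma+1$. Finally, clip the segments to the pieces and sort them by piece. □

### 3.2 Levels
Fix a stratum of weight $m$, and choose $L\ge0$ with $2^L=\Theta(m/\log m)$. The stratum consists of an indexed painting, the *base*, and a *core* of fewer than $2^{L+1}$ recent updates.

As in the COLA, the core is a binary counter with levels $0,\dots,L$. Level $i$ holds a painting $\varphi_i$ of either zero or $2^i$ updates, and lower levels are newer. These arrays lie in one region, lowest level first.

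A new update is merged with $\varphi_0,\varphi_1,\dots$ until it reaches an empty level $i$, where the result is stored. We call this a *push at $i$*. The intermediate painting that arrives at a level $x\le i$ is the *carry into $x$*. A carry out of level $L$ is merged into the base, and the core is reset.

### 3.3 Layout
A *band* is a set of $t$ consecutive levels, where the *height* $t$ is a power of 100. We cut the levels into *root bands* from the top down. The root with top level $y$ has the largest height $t$ with $(a+1)t\le y+1$, or height 1 if there is none. Each band of height $t>1$ is divided into 100 sub-bands of height $t/100$.

Put $s_t=2^{at}$. A band with lowest level $x$ has $t\le\max(1,x/a)$, and hence $s_t=O(2^x)$.

The layout has the following parts.

- A *row* represents one band on one interval $I$ of the line. It stores the restrictions to $I$ of the band's paintings and of one more step function, its *fence*. Each root band has a single row, on the whole line.
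- The *points* of a row are the breakpoints of its paintings in $I$, and the breakpoints of its fence interior to $I$. The row is cut at some of its points into a linked list of *chunks*.
- A chunk of height 1 is a *cell*, and stores its two functions explicitly. A taller chunk consists of 100 rows on its interval, one for each sub-band.

Thus the cells of each level partition the line. The fence of a row with top level $y$ maps each point of the line to the address of the level-$(y+1)$ cell containing it. It is null if $y=L$. We maintain this invariant:

**(C)** A chunk of height $t$ contains at most $s_t$ points of its row. It contains at least $s_t/4$ unless it is the row's only chunk.

All chunks of one height occupy the same amount of space. A chunk's header counts its points for each level and for the fence. A taller chunk also has an array of slots for the chunks of its rows. The rows take consecutive stretches of slots, highest band first. The slot arrays of the root rows form one region, lowest root first.

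To *build* a row with $n$ points, make one chunk if $n\le s_t/2$. Otherwise cut it evenly into $\lceil2n/s_t\rceil$ chunks. To build a chunk, build its rows from the highest down. The cells on the lowest level of each row give the fence of the next.

After a push at $i$ we repair the layout in three steps.

1. Walk in sorted order through all chunks whose band contains $i$, scanning the new $\varphi_i$, and update their counters.
2. Walk through them again, starting from the root row.
   - A chunk with more than $s_t$ points is *split*. We read out its functions, substitute the new paintings, and cut and build as above. The first piece reuses the old slot, and the others take new slots at the end of the row.
   - Otherwise, a cell is rewritten in place. A taller chunk discards its rows lying wholly below level $i$, recurses into the row containing $i$, and builds the discarded rows anew.
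3. Build all lower root rows anew, highest first.

A row never loses points during its life, so (C) is preserved. The fences also remain valid. A cell above level $i$ moves only when a chunk containing it is split, and that chunk's band contains $i$. Every cell pointing to it therefore lies in the same chunk.

LEMMA 3 (LAYOUT).

*(a) The layout takes $O(2^L\sqrt{L+1})$ words, and level $i$ has at most $2^i$ cells.*

*(b) Maintaining it costs amortized $O((L+1)/B_*)$ I/Os per update. Initializing it costs $O(m/B_*)$.*

*(c) All the $\varphi_i$ can be evaluated at a given point in $O(\log_Bm)$ I/Os.*

*(d) Given an interval $Q$ and a level $r$, the breakpoints in $Q$ of the levels below $r$ can be listed in $O(\log_Bm+\beta)$ I/Os. Here $\beta$ counts the cell boundaries in $Q$ on those levels. If $Q$ contains fewer than $B^{1/300}$ breakpoints of the core, the cost is $O(\log_Bm)$.*

The proof is in Appendix A.1.

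### 3.4 Tables
Neighbouring chunks can be far apart in memory, so the layout is poor for long scans. We repair this on the highest levels, which hold almost all of the core.

For each *scale* $h=2,\dots,L$, put $K=2^h$. Divide the levels from $\max(h,L-300h)$ to $L$ into $O(1)$ *groups* of at most $\lceil h/a\rceil$ consecutive levels. Each group has a *table*, which cuts the line into intervals. The group's breakpoints in each interval are kept, unsorted, in a *bucket* of capacity $K$. A bucket holds at least $K/4$ breakpoints unless it is the only one. An indexed directory lists the intervals, sizes and addresses of the buckets.

Let $x$ be the lowest level of a group. A push above the group empties its table. A push inside the group adds the carry into $x$, which is a sorted batch of $b=2^{x+1}$ breakpoints. We walk through the buckets in sorted order, append to each, and rewrite the directory.

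If a bucket overflows, we repeatedly remove its $K/2$ smallest items to form a bucket, until at most $3K/4$ remain. Each removal is one selection among the remaining old items and the next $K/2$ new ones. The first piece reuses the old slot, and the others are placed in order at the end of the table. All tables lie in one region, in order of increasing $b$.

LEMMA 4 (TABLES). *The tables take $O(L2^L)$ words, and cost amortized $O(L/B_*)$ I/Os per update.*

PROOF. There are $O(L)$ tables, each of $O(2^L)$ words. A table receives at most $2K^{1/a}$ batches before it is emptied. So it takes $O(bK^{1/a})$ words and has $O(bK^{1/a-1})$ buckets.

Since $K\le b$, the tables with batch size at most $b$ number $O(\log b)$ and take $O(b^{1+2/a})$ words. Those with $b\le B_*$ are therefore pinned.

Suppose that $b>B_*$. If $K\ge B$, we spend $O(1)$ I/Os per bucket in addition to scanning the batch. If $K<B$, we apply Lemma 1, as each batch has added at most one sorted series. In both cases the batch and the directory cost $O(1+b/B^{1-1/a})=O(b/B_*)$.

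At least a quarter of the items in an overflowing bucket arrived after its creation. Charging these $O(1/B)$ each pays for the selections. Finally, each breakpoint enters each table at most once. □

### 3.5 Clone
A new version joins the stratum of its parent. It lies in exactly the same segments as its parent, so only the version tree changes and no I/O is needed.

### 3.6 Update
THEOREM 1. *An update to version $v$ costs amortized $O(\log_BN_v/B^{1-\varepsilon})$ I/Os.*

PROOF. Merging levels costs $O((L+1)/B)$ per update. The base is rewritten in $O(m/B)$ I/Os once every $\Theta(m/\log m)$ updates. A version split costs $O((m/B)\log m+m/B_*)$, including the initialization of the new strata, and follows $\lceil m/4\rceil$ updates.

With Lemmas 3(b) and 4, the total is $O((\log m)/B_*)$ per update. The theorem follows from $B_*\ge B^{1-\varepsilon/2}$ and $\log B=O(B^{\varepsilon/2})$. □

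### 3.7 Lookup
THEOREM 2. *A point query at $v$ costs $O(\log_BN_v)$ I/Os in the worst case. Any $q$ pairwise disjoint range queries at $v$ cost $O(q\log_BN_v+N_v/B)$ I/Os in total, with sorted output.*

Cutting the live keys into ranges of $Z$ keys gives the averaged bound $O(\log_BN_v+Z/B)$.

PROOF. For a point query, evaluate the core and the base at $(k,v,\infty)$, and take the latest segment found. Lemma 3(c) and the index give the bound.

For a range query, let $Q$ be the part of the line whose keys are in the range. Evaluate the core at both ends of $Q$. The ranks give the number $z$ of core breakpoints in $Q$. Let $h\ge2$ be least with $2^h\ge z$, and put $r=L-300h$. We collect these breakpoints from three places.

- *Levels below $h$.* Scan their arrays in full, in $O(1+z/B)$ I/Os.
- *Levels from $\max(h,r)$ up.* Use the $O(1)$ tables of scale $h$. A bucket wholly inside $Q$ holds at least $2^h/4$ of the $z$ breakpoints, so at most six buckets of each table meet $Q$. The cost is $O(\log_Bm+z/B)$.
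- *Levels from $h$ to $r-1$.* Use Lemma 3(d). If $z<B^{1/300}$, this costs $O(\log_Bm)$. Otherwise $r\le L-\log B$. The cost is then $O(\log_Bm+\beta')$, where $\beta'$ counts the cell boundaries in $Q$ on levels below $L-\log B$.

Mergesort the collected segments and merge them with the $z'$ breakpoints of the base in $Q$. For each key, report the latest segment that contains $v$. The query costs
$$O\!\left(\log_Bm+\frac{z\log m+z'}{B}+\beta'\right).$$
Over disjoint ranges we have $\sum z=O(m/\log m)$ and $\sum z'=O(m)$. By Lemma 3(a), we also have $\sum\beta'=O(2^L/B)$. □

### 3.8 Space
THEOREM 3. *The structure occupies $O(N)$ words for every version tree.*

PROOF. By Lemmas 3(a) and 4, a stratum needs $O(m+(L+1)2^L)=O(m)$ words. By Lemma 2, a version split creates strata of total weight $O(m)$. We charge this to the $\lceil m/4\rceil$ updates that caused the split. So all strata ever created occupy $O(N)$ words together. □

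## 4. DEAMORTIZED RANGE QUERIES

### 4.1 Lower bound
Here keys, values and addresses are $w$-bit words, with $w=\Theta(\log N)$. The dictionary keeps all its state in addressable memory and may compute arbitrary functions of what it reads. It may be randomized, provided that its answers are always correct, and its costs are then expectations. Being cache-oblivious means only that its memory accesses do not depend on $B$ or $M$.

Following Brodal and Fagerberg [7], we examine one algorithm at two block sizes.

LEMMA 5 (OVERWRITE). *There is an absolute constant $\eta>0$ with the following property. Let $B,B',M,Z,G,j,\rho$ be positive integers with $B\mid B'$, $2j\mid Z$ and $\rho$ even. Put $R=G\rho^j$, and assume $2jRZ\le N$. Suppose that a CO dictionary has amortized update cost $U$ at block size $B'$ and memory size $M$, and that*
$$B'\ge wZ,\quad jwZU\le\eta,\quad jB'U\le\eta\rho,\quad wj^2\le\eta B,\quad \eta G\ge\max(1,M/Z).\tag{1}$$
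*Then there is a sequence of at most $2jRZ$ updates to $R$ disjoint ranges of $Z$ keys, followed by queries for $G$ of these ranges, in which the queries cost on average at least $jZ/(24B)$ I/Os at block size $B$ and memory size $M$.*

The proof is in Appendix A.2.

THEOREM 4. *Fix $0\le\varepsilon<1$ and $c\ge1$. Suppose that a single-version CO dictionary performs up to $N$ updates in amortized $(\log^cN)/B^{1-\varepsilon}$ I/Os, for every block size with a tall cache. Let $N$ be large, and let $\log^4N\le B\le Z\le N^{(1-\varepsilon)/20}$ and $M\le N^{1/3}$. Then some range query returning at most $Z$ keys costs*
$$\Omega\!\left(\frac ZB\cdot\frac{\log N}{\varepsilon\log Z+\log\log N}\right)\text{ I/Os.}$$

PROOF. A smaller memory only makes queries more expensive, so take $M=\lfloor N^{1/3}\rfloor$. Let $B'$ be the least multiple of $B$ that is at least $(Z\log^{c+3}N)^{1/(1-\varepsilon)}$. Then $B'\le N^{1/10}$, so the cache is tall for $B'$. Also
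$$U=\frac{\log^cN}{B'^{\,1-\varepsilon}}\le\frac1{Z\log^3N}.$$

Let $\rho$ be the least even integer that is at least $B'^{\,\varepsilon}\log^{c+1}N/\eta$. Then $\rho\le N^{1/5}$ and $\log\rho=O(\varepsilon\log Z+\log\log N)$. Put $j=\lfloor\log N/(2\log\rho)\rfloor$, round $Z$ down to a multiple of $2j$, and put $G=\lceil M/(\eta Z)\rceil$.

All conditions in (1) hold, and $2jRZ=O(N^{5/6}\log N)\le N$. Lemma 5 gives the bound. □

The hard instance has $N_v\ge N^{1/3}$, so the factor is $\Theta(\lambda)$. Taking $Z=B^2$ with $B=2^{\lceil\sqrt{\log N}\rceil}$ rules out every worst-case bound of the form $O(\log^{O(1)}N+Z/B)$. This answers the question of [10, 18].

### 4.2 Upper bound
We need a static structure, which is constructed in Appendix A.3.

LEMMA 6 (STATIC SEGMENTS). *A set of $n$ segments can be stored in $O(n)$ words so that the $Z$ segments meeting $[k_1,k_2]\times\{v\}$ are found in $O(\log^4n+Z/B)$ I/Os. The construction takes $\log^{O(1)}n$ sorts of $O(n)$ words.*

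THEOREM 5. *For $0\le\varepsilon<1$ there is a deterministic CO versioned dictionary with $O(N)$ space and updates in amortized $\log^{O(1)}N_v/B^{1-\varepsilon}$ I/Os, in which every range query costs*
$$O\!\left(\log^4N_v+\lambda\,\frac ZB\,\log_MZ\right)\text{ I/Os.}$$
*For $\varepsilon>0$ this is $O(\log^4N_v+(Z/B)\log_BN_v)$ for all $Z$.*

PROOF. Keep the strata and levels of Sections 3.1 and 3.2. Write $\ell=\log m$, and let $\tilde O$ hide powers of $\ell$. This time take $2^L=\Theta(1+m/\ell^C)$ for a large constant $C$. Whenever the base changes, store its disjoint segments by Lemma 6. This costs $\tilde O(1/B)$ per update. We replace the layout and the tables by tables of rectangles, in the spirit of [3, 8].

*Tables.* For each scale $h=1,\dots,L$, put $K=2^h$. Divide the levels $h,\dots,L$ into groups of $\lceil\varepsilon h+\log\ell\rceil$ levels, the last possibly shorter. The table of a group partitions keys $\times$ versions into rectangles. Each rectangle has a bucket of at most $5K$ segments that describes the group's updates within it. We maintain this invariant:

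**(R)** The key interval of a rectangle either contains all keys, or contains at least $K$ live keys at each version of the rectangle.

Updates and clones preserve (R). As before, a table receives batches of $b\ge K$ updates and is emptied by a push above its group. In between it receives $n=\tilde O(bK^\varepsilon)$ updates.

Each arriving segment lies in a single rectangle. Indeed, the version boundaries of the table come from earlier updates, and no version that existed then lies strictly between $v$ and $v^+$.

*Overflow.* When a bucket exceeds $5K$ segments, compute their painting. This gives $\sigma$ disjoint segments, at most twice as many, which keep their times. Then cut recursively, clipping the segments, until each rectangle has at most $4K$ of them:

- If at least $2K$ segments span the rectangle's version interval, cut at their median key. Their keys are distinct, so (R) holds on both sides.
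- Otherwise, cut at the median of the segment endpoints interior to the version interval. Both sides inherit (R).

A version cut halves the number of interior endpoints, and a key cut halves the number of spanning segments. So the depth is $O(\ell^2)$, and each endpoint is interior to $O(\ell)$ rectangles that receive a version cut.

In such a rectangle most segments have an interior endpoint, and we charge the duplicated segments to these endpoints. Hence there are $O(\sigma\ell)$ fragments at each depth, and $\tilde O(1+\sigma/K)$ rectangles in all. Each depth takes $O(1)$ sorts, for all overflowing buckets together.

At least a fifth of an overflowing bucket arrived after its creation. So cutting costs $\tilde O(1/B)$ per arrival, and the table has $r=\tilde O(n/K)=\tilde O(bK^{\varepsilon-1})$ rectangles.

*Updates and space.* After each batch we rebuild a segment tree on the version intervals of the rectangles, with each node's rectangles sorted by key. This takes $\tilde O(1)$ sorts of $\tilde O(b)$ words. So does locating the next batch, one depth of the tree at a time.

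We append to the buckets in order of address. Apart from sorting, this costs
$$O(1+b/B+\min(r,\,rK/B))=\tilde O(1+b/B^{1-\varepsilon}).$$
Store the $O(\ell^2)$ tables in order of increasing $b$. Those with batch size at most $b$ take $\tilde O(b^{1+\varepsilon})$ words, as does their scratch space. So either a table is pinned, or $b\ge B^{1-\varepsilon}/\ell^{O(1)}$ and the additive terms are absorbed. This proves the update bound.

The tables take $\tilde O(2^L)$ words, which is $O(m)$ for large $C$. The proof of Theorem 3 now gives linear space.

*Queries.* Find the least $h$ for which, in every table of scale $h$, at most two rectangles meet $[k_1,k_2]\times\{v\}$. Scale $L+1$ has no tables and always qualifies. Testing one table takes $O(\ell^2)$ I/Os, for a total of $O(\ell^4)$. If three rectangles meet the query, then (R) applied to the middle one gives $Z\ge K$. Hence $2^h\le2Z+2$.

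Read the levels below $h$ and the at most two buckets of each table of scale $h$. Query the base, which returns at most $Z$ segments. Since $2^h/(\varepsilon h+\log\ell)$ is nondecreasing in $h$, we have read $O(\lambda(Z+1))$ segments.

Funnelsort them, and report for each key in the range the latest segment containing $v$. If $Z\le\ell$, this costs $O(\ell^3)$. Otherwise it costs $O(1+\lambda(Z/B)\log_MZ)$.

Finally, let $\varepsilon>0$. If $Z\ge B$, then $\lambda\log_MZ=O(\log_Bm)$. If $Z<B$, the second term of the bound is $O(\ell)$. □

### 4.3 Memory per version
The proof of Lemma 5 is unchanged if each range lies in its own version, cloned in advance from the empty root. Suppose that updates cost $O((\log N_v)/B)$, as in [10], and fix a small $\delta>0$. Up to rounding, take
$$Z=n,\quad B=\sqrt n,\quad B'=n^{1+\delta},\quad M=n^5,\quad\rho=\Theta(\log^2n),\quad\rho^j=n^\delta,\quad G=M/(\eta Z).$$
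Then (1) holds. So a query for an *entire version* can cost $\Omega((N_v/B)\log n/\log\log n)$, which violates even the averaged bound. Yet the memory has $M/R\ge B'^{\,1-2\delta}$ words per version. The CO bounds of [10] therefore fail if the memory per version is any fixed power of the block size below 1.

# APPENDIX
## A. PROOFS

### A.1 Layout Lemma

**Points are breakpoints.** Consider a row with top level $y$ and interval $I$. An interior breakpoint of its fence is a cut made by a row whose band contains level $y+1$. That band cannot contain $y$, since it would then be an ancestor band, and ancestors make no cuts interior to $I$.

By induction from the top, every fence point is therefore a breakpoint of a level above $y$. So the points of a row are distinct breakpoints of the core.

**Size of a chunk.** Put $\delta_t=\sum_{t'\le t}4/s_{t'}$, the sum running over heights, so that $\delta_t\le1/2$. We claim that a row of height $t$ with $n$ points has at most $\delta_tn$ interior cell boundaries on its lowest level. By (C), the row itself makes at most $4n/s_t$ cuts, which settles $t=1$.

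Let $t=100t'$, and take a chunk with $n'$ points. Suppose that its $r$-th row from the top has $n_r$ points, of which $o_r$ come from its paintings. By induction, $n_r\le o_r+n_{r-1}/2$ for $r>1$. Since $n_1+\sum_{r>1}o_r\le n'$, we get
$$n_r\le n'\qquad\text{and}\qquad\sum_rn_r\le2n'.$$
In particular, the chunk has at most $\delta_{t'}n'$ interior boundaries on its lowest level. Summing over the chunks proves the claim.

By (C), the chunk needs at most $100+8s_t/s_{t'}\le9s_t/s_{t'}$ slots. If a slot takes $c\,s_{t'}\sqrt{t'}$ words, the slots take $0.9\,c\,s_t\sqrt t$ words, which leaves room for the $O(t)$-word header. So a chunk of height $t$ fits in $c\,s_t\sqrt t$ words, for a constant $c$.

**Number of chunks.** Assume that every level $i'>i$ has at most $2^{i'}$ cells. Take a band containing $i$, with top level $y$ and height $t$. Its rows have at most $2^{y+2}+2^{y+1}$ points in total, so they make at most $24\cdot2^y/s_t$ cuts.

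As $y<i+t$ and $a\ge8$, level $i$ has at most
$$1+12\cdot2^i\sum_t2^{-(a-1)t}\le1+2^i/8$$
cells. Being an integer, this number of cells is at most $2^i$.

Summing the cuts of a band and its ancestors in the same way, and using $s_t=O(2^y)$, shows that
$$\text{a band of height }t\text{ with top level }y\text{ has }O(2^y/s_t)\text{ chunks.}\tag{2}$$
A root row therefore needs $O(2^y\sqrt t)$ words. This proves (a).

**Small and large heights.** Call $t$ *small* if $s_t\sqrt t\le B$, and *large* otherwise. A small chunk spans $O(1)$ blocks and has $2^t\le B^{1/a}$. A large chunk has $s_t\ge B^{1-1/a}$.

A row sees fewer than $2^t$ pushes in its band before it is discarded, and each push appends at most one sorted series. So Lemma 1 applies to every row of small height.

Call a root *hot* if $2^y\sqrt t\le B$, and *cold* otherwise. The hot roots are pinned, and pushes into them are free. If a cold root has lowest level $x$, then $2^{x+2t}>B$ and $t\le\max(1,x/a)$. These give $2^x\ge B_*$.

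**Building and reading.** The functions of a row with $n$ points are described by $O(n+t)$ words. By binary merging of the $t+1$ lists, and its reverse, $O(\log2t)$ scans suffice to sort the points and cut the description into those of the chunks. The same number of scans joins them again.

So building or reading a large chunk costs $O(s_t\log(2t)/B_*)$ I/Os, plus at most $9s_t/s_{t/100}$ recursive calls. A small chunk is processed entirely in memory, and Lemma 1 bounds the cost of loading a row of them.

For $t=100^k$ the recurrence sums to $O(9^ks_t/B_*)$. Hence building or reading $p$ chunks of a row costs
$$O(p\,s_t\sqrt t/B_*),\tag{3}$$
beyond the cost of walking to them.

**Pushes.** Consider a push at a level $i$ of a cold root. By (2), the band of height $t$ containing $i$ has $O(2^{i+t}/s_t)$ chunks. The two walks spend $O(t)$ I/Os on each large chunk, for a total of
$$O\Big(2^i\sum_{t\text{ large}}4^t/s_t\Big)=O(2^i/B_*).$$

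Let $t$ be the greatest small height in this root. By Lemma 1, its rows cost $O(2^{i+t}\sqrt t/B)=O(2^i/B_*)$, plus $O(1)$ per row. We charge the latter to the large chunk containing the row, or to the push if the row is a root. Lower heights lie inside these chunks and cost nothing more. A push at $i$ occurs at most once every $2^i$ updates, so the walks cost $O(1/B_*)$ per update and level.

It remains to pay for splits and rebuilt rows. Fix a band of height $t$ with top level $y$.

- A chunk is created with at most $s_t/2$ points. When it splits, at least half its points have therefore entered the band since its creation. Each breakpoint enters the band once. By (3), splits cost $O(\sqrt t/B_*)$ per update.
- The band's rows are discarded at most once every $2^y$ updates. By (2) and (3), building them anew also costs $O(\sqrt t/B_*)$ per update.

There are at most $(L+1)/t$ bands of height $t$, and $\sum_t1/\sqrt t=O(1)$ over powers of 100. This proves the amortized bound in (b). Initialization builds each root once, so (2) and (3) give its bound too.

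**Searches.** To evaluate the paintings at a point, start at the single cell of level 0 and follow the fences. Within any band, this path stays in one chunk.

Divide the cold roots into maximal bands of small height. Let $t$ be the height of one such band.

- If the band has a large parent, then $s_t^{100}\ge\sqrt B$.
- If it is a root with top level $y$, then $100(a+1)t>y$ and $2^y\ge B_*\ge\sqrt B$.

Either way $s_t\ge B^{1/226}\ge4B^{1/300}$, and $t=\Omega(\log B)$. So there are $O(\log_Bm)$ of these bands, and each costs $O(1)$ I/Os. This proves (c).

For (d), we proceed level by level. The cells meeting $Q$ on one level name, in their fences, exactly the cells meeting $Q$ on the next. On each level, the first such cell is on the search path of the left end of $Q$. Each other cell costs $O(1)$ I/Os. This gives $O(\log_Bm+\beta)$.

Now let $Q$ contain fewer than $B^{1/300}$ breakpoints. Suppose that three chunks of one maximal small band, of height $t$, meet $Q$. The middle one lies inside $Q$. Take the first among it and its ancestors that is not alone in its row. This chunk has the same interval, so by (C) the interval contains at least $s_t/4\ge B^{1/300}$ distinct breakpoints. That is a contradiction.

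So each of these bands contributes at most two chunks. Every cell boundary is a breakpoint, so the lists of cells fit in $O(1)$ blocks. This proves (d). □

### A.2 Overwrite Lemma
We charge blocks to the time of their last write, as in [14], along a tree of time intervals, as in [17]. We bound each charge by a communication game, as in [16]. The following consequence of the Donsker–Varadhan inequality will be used twice.

LEMMA 7. *Let $C$ pick one element, uniformly and independently, from each of several disjoint sets of size $\sigma$. Let $\Pi$ be a random variable that determines a function $f_\Pi$ from the elements to $[0,1]$. Then*
$$\mathbb E\sum_{x\in C}f_\Pi(x)\le I(C;\Pi)+\frac{3}{2\sigma}\,\mathbb E\sum_xf_\Pi(x).$$

PROOF. For distributions $P,P'$ and any function $F$, we have $\mathbb E_PF\le D(P\|P')+\log_2\mathbb E_{P'}2^F$. Let $P$ be the law of $C$ given $\Pi=\pi$, let $P'$ be its unconditional law, and let $F=\sum_{x\in C}f_\pi(x)$.

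Since $2^u\le1+u$ on $[0,1]$, independence gives $\mathbb E_{P'}2^F\le\exp(\sum_xf_\pi(x)/\sigma)$. Now average over $\pi$ and use $\log_2e<3/2$. □

**The updates.** Divide each of the $R$ ranges into $\gamma=Z/(2j)$ groups of $2j$ keys. All keys are initially *active*.

Take a complete $\rho$-ary tree of depth $j$, whose root owns all the ranges. Each internal node divides its ranges into bundles of $\rho$. It deals each bundle to its children by an independent uniform permutation. Thus each leaf owns $G$ ranges.

The nodes act in preorder. A node other than the root first *retires* one uniformly random active key in each group of each of its ranges. Then every node, including the root, writes fresh uniform values to the active keys of its ranges. There are at most $2jRZ$ updates.

The *window* of a node is the period in which its subtree acts. Immediately after a leaf acts, we query its $G$ ranges on a private copy of the memory.

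**Charges.** Let $u$ be a non-root node that owns $g$ ranges. Define three expectations:

- $e_u$ counts the distinct $B'$-blocks touched by the updates in $u$'s window.
- $q_u$ counts the pairs of a leaf below $u$ and a $B$-block touched by that leaf's queries.
- $c_u$ counts those pairs whose block lies outside the $B'$-blocks above, and was written between the start of the parent's window and the start of $u$'s window.

In a pair counted by $c_u$, the last write to the block before the leaf's queries falls in the stated period. These periods are disjoint for different ancestors of a leaf. So each pair is charged to at most one node.

Call $u$ *early* if it is among the first $\rho/2$ children of its parent. We will prove that every early node satisfies
$$g\le O\!\left(1+\Big(w+\frac{B'}{\rho Z}\Big)e_u+\frac{wj}{Z}\,q_u\right)+\frac{3B}{Z}\,c_u,\tag{4}$$
with an absolute constant.

**The game.** When $u$ starts, each of the parent's $g$ bundles has $\rho'>\rho/2$ undealt ranges. In each of these the parent wrote $\sigma>j$ keys per group, and so $z=\gamma\sigma\ge Z/2$ keys in all.

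Let $X=(X_r)_r$ be the values that the parent wrote in these undealt ranges $r$. Condition on the dictionary's coins and on all choices before $u$'s window other than $X$. Since (4) is linear, it suffices to prove it under this conditioning.

Bob holds $X$. Alice holds all the choices $Y$ made in $u$'s window, which are independent of $X$. They include the set $C$ of ranges dealt to $u$ and the set $S$ of keys that $u$ retires. Both players know the memory at the start of the parent's window. Bob also knows it at the start of $u$'s window.

*Stage 1.* Alice simulates the updates in the window. At the first access to a $B'$-block she sends its address, and Bob returns its contents at the start of the window. With flag bits to mark the end, the expected numbers of bits sent by Alice and Bob satisfy
$$\alpha_1\le2we_u+1,\qquad\beta_1\le wB'e_u.$$

*Stage 2.* Alice simulates the queries of each leaf below $u$. She knows the blocks of stage 1 at all times. When a leaf's queries first touch any other $B$-block, she sends its address. Bob says whether it has been written since the start of the parent's window, and if so returns it. Otherwise she already knows it. Here
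$$\alpha_2\le2wq_u+1,\qquad\beta_2\le q_u+wBc_u.$$

Retired keys are never rewritten, so Alice learns the values of $X$ on $S$.

Let $\Pi_1$ be the transcript of stage 1 and $\Pi$ the whole transcript. Given either one, $X$ and $Y$ remain independent, by the rectangle property of protocols. Moreover, the information that a transcript carries about one player's input is at most the expected number of bits that player sends.

**Stage 1 reveals little about the chosen ranges.** Put
$$f_\pi(r)=1-\frac{H(X_r\mid X_{<r},\,\Pi_1=\pi)}{zw}.$$
By the chain rule, $\mathbb E\sum_rf_{\Pi_1}(r)=I(X;\Pi_1)/(zw)\le\beta_1/(zw)$. Since $X$ and $C$ are independent given $\Pi_1$, and conditioning does not increase entropy,
$$gzw-H(X_C\mid\Pi_1,C)\le zw\;\mathbb E\sum_{r\in C}f_{\Pi_1}(r).$$
By Lemma 7 and $I(C;\Pi_1)\le\alpha_1$, the right side is at most $zw\alpha_1+3\beta_1/\rho$.

Stage 2 lowers this entropy by at most $I(X;\Pi\mid\Pi_1,C)\le H(\Pi\mid\Pi_1,Y)\le\beta_2$. Therefore
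$$\Delta:=gzw-H(X_C\mid\Pi,C)\le zw\alpha_1+3\beta_1/\rho+\beta_2.\tag{5}$$

**The whole transcript must reveal much.** Among the $gz$ keys that the parent wrote in the ranges of $C$, let $D$ be those whose value in $X$ is determined by $\Pi$. Then $w\,\mathbb E|D|\le\Delta$.

Alice computes the values on $S$ from $Y$ and $\Pi$, and $X$ is independent of $Y$ given $\Pi$. Hence $S\subseteq D$. Apply Lemma 7 to $S$, conditionally on $C$, with $f$ the indicator of $D$:
$$g\gamma\le I(S;\Pi\mid C)+\frac{3\,\mathbb E|D|}{2\sigma}\le\alpha_1+\alpha_2+\frac{3\Delta}{2\sigma w}.$$
Dividing by $\gamma$ and substituting (5) gives
$$g\le\frac{\alpha_1+\alpha_2}{\gamma}+\frac32\alpha_1+\frac{9\beta_1}{2\rho zw}+\frac{3\beta_2}{2zw}.$$
The bounds on $\alpha_1,\alpha_2,\beta_1,\beta_2$ now give (4).

**Summation.** Let $RT$ be the expected number of pairs of a leaf and a $B$-block touched by its queries. We show that $T\ge jZ/(12B)$. We may assume $T\le jZ/B$.

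Sum (4) over the early nodes of one depth. There are at most $R/G$ of them, they own $R/2$ ranges, and $\sum q_u\le RT$. Their windows are disjoint, and each begins with at most $M/B'$ blocks in memory. Hence
$$\sum e_u\le2jRZU+\frac{RM}{GB'}.$$
Dividing the sum of (4) by $R$, we obtain
$$\frac12\le O\!\left(\frac1G+\Big(w+\frac{B'}{\rho Z}\Big)\Big(2jZU+\frac{M}{GB'}\Big)+\frac{wj^2}{B}\right)+\frac{3B}{RZ}\sum c_u.$$

By (1), the first term on the right is $O(\eta)$. For small $\eta$ it is at most $1/4$, and so $\sum c_u\ge RZ/(12B)$. Adding over the $j$ depths gives $T\ge jZ/(12B)$.

Consequently, for some update sequence and some leaf, the $G$ queries touch at least $GjZ/(12B)$ distinct blocks, in expectation over the dictionary's coins. Stop the sequence at that leaf. At most $M/B\le\eta GZ/B$ of these blocks are in memory when the queries begin. Taking $\eta\le1/24$ completes the proof. □

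### A.3 Static Segments Lemma
Put $\ell=\lceil\log n\rceil$. Build a balanced interval tree on the version endpoints, storing each segment at the highest node whose splitting version it contains. A query visits $O(\ell)$ nodes, and these hold disjoint sets of segments.

At a node with splitting version $\mu$, a segment $\{k\}\times[p,q)$ contains a version $v\le\mu$ exactly when $p\le v$. It contains $v>\mu$ exactly when $q>v$. So two three-sided structures per node suffice.

It remains to store $n'\le n$ planar points in $O(n')$ words, so that the $Z'$ points with $x\in[x_1,x_2]$ and $y\le y_0$ are found in $O(\ell^3+Z'/B)$ I/Os. We break ties so that coordinates are distinct.

**The structure.** Build a balanced binary tree on $x$ whose leaves have between $\ell^2$ and $2\ell^2$ points, or a single leaf if there are fewer points. The *thresholds* of a node are the $y$-coordinates of ranks $1,2,4,\dots$ among its points. The thresholds of a node and all its ancestors cut the node's points into $O(\ell^2)$ *boxes*.

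Each box of a child lies within one box of its parent. So the boxes of all nodes form a laminar family, and one ordering of the points makes every box contiguous. To construct it, sort by $y$. Then, one depth at a time, sort each box in place by child and by $y$. This takes $O(1)$ sorts per depth, for all the three-sided structures together.

We store the points once, in this order. Each node lists its thresholds and the positions of its non-empty boxes. These lists take $O(n')$ words.

**Queries.** The interval $[x_1,x_2]$ covers $O(\ell)$ maximal subtrees and meets at most two further leaves. Those leaves cost $O(\ell^2)$ I/Os.

At the root of a covered subtree, read the boxes up to its first own threshold above $y_0$, or all its boxes if there is none. If $r$ of its points qualify, we read at most $2r+1$ points in $O(\ell^2)$ contiguous pieces. The total is $O(\ell^3+Z'/B)$. Summing over the $O(\ell)$ nodes of the interval tree proves the lemma. □
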